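\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dint}{\mathrm{d}}

\title{Facets of spherical random polytopes: a short proof by tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet and O'Reilly determined the typical facet height, the range of the facet heights and the expected number of facets of the convex hull of $n$ uniform points on the unit sphere of $\RR^d$, across the growth regimes of $n$ and $d$. A short proof of all these results is given. In two places a concave function is replaced by a tangent line, which leaves a Gaussian integral when $n-d\ll d$ and a beta integral when $n\gg d$. The second replacement yields bounds on the facet number that hold for all $n>d\geq2$.
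\end{abstract}

\tableofcontents

\section{Introduction}

The facets of the convex hull of random points on a sphere have been studied in fixed dimension at least since the work of Buchta, M\"uller and Tichy \cite{BMT}. When the dimension grows too, the answer depends on how quickly the points are added. B\"or\"oczky, Lugosi and Reitzner \cite{BLR} treated Gaussian points in this setting, and Bonnet and O'Reilly \cite{BO} treated the sphere. The spherical results serve as a benchmark in recent work on other distributions \cite{BP} and on approximation of the ball \cite{GHK}. Our aim is to prove them more simply.

Let $n>d\geq2$, and let $P_{n,d}$ be the convex hull of independent uniform points $X_1,\dots,X_n$ of $\mathbb S^{d-1}$. The \emph{height} of a facet is the value of $\langle\cdot,\nu\rangle$ on it, where $\nu$ is its outer unit normal. For an interval $J$, let $F_J$ be the expected number of facets with height in $J$, and put $F=F_{[-1,1]}$. The \emph{typical height} $H$ is the height of the simplex spanned by $X_1,\dots,X_d$, given that this simplex is a facet. Thus $\PP(H\in J)=F_J/F$. The three problems solved in \cite{BO} are to find the \textbf{law of the typical height}, a \textbf{range containing all the heights}, and the \textbf{expected number of facets}.

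Limits are taken as $n\to\infty$, with $d=d(n)$ fixed or tending to infinity. We write $f\ll g$ for $f/g\to0$ and $f\sim g$ for $f/g\to1$. Following \cite{BO}, the \emph{slow} regimes are the sublinear one, $n-d\ll d$, and the linear one, $(n-d)/d\to\rho>0$. The \emph{fast} regimes are those with $n\gg d$. They are called subexponential, exponential or super exponential according as $(\ln n)/d$ tends to zero, to a positive constant or to infinity.

The main result of \cite{BO} is this classification, stated in thirteen theorems, and we prove all of them. Like \cite{BO}, we start from a classical one-dimensional integral for $F_J$. The original proof uses thirteen lemmas, which locate the bulk of the integral regime by regime, approximate it there and bound the remaining pieces. We know of no simpler proof in the literature. Here most of that work is replaced by two inequalities valid on the whole domain of integration.
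\begin{itemize}
\item In the sublinear regime, a tangent to the logarithm of a distribution function bounds the integrand by a Gaussian function. This gives three of the theorems at once.
\item In the fast regimes, $F/n$ is an explicit constant times the $(d-2)$-th moment of the height of the centroid of a random cap. A tangent to the first moment of a cap, as a function of its mass, bounds this by a beta integral.
\end{itemize}
With these upper bounds in hand, a lower bound on a window suffices. The linear regime needs only the exponential order of the integral, and the range in the fast regimes needs only a first moment bound.

Sections \ref{s:typ}, \ref{s:range} and \ref{s:num} state the results for the three problems. Theorems \ref{t1}--\ref{t13} are due to Bonnet and O'Reilly and carry their numbers from the arXiv version of August 2019. One formula there needs a correction, see Remark \ref{r:misprint}. Section \ref{s:lit} discusses earlier work and the ideas taken from it. Section \ref{s:proofs} contains the proofs, from the slowest regime to the fastest.

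\section{Typical height}\label{s:typ}

Let $Z$ be a standard normal variable, with density $\phi$ and distribution function $\Phi$. The first two results divide the sublinear regime at $n-d\approx\sqrt d$.

\begin{theorem}\label{t1}
If $(n-d)/\sqrt d\to\rho\in[0,\infty)$, then $dH-\rho\sqrt{2/\pi}\to Z$ in distribution.
\end{theorem}

\begin{theorem}\label{t2}
If $\sqrt d\ll n-d\ll d$, then $d^{3/2}H/(n-d)\to\sqrt{2/\pi}$ in probability.
\end{theorem}

The linear regime is described by the function
\[
g_\rho(r)=(1+\rho)\ln(1+\rho)-\rho\ln\rho+\rho\ln\Phi(r)-\frac{r^2}2,\qquad r\in\RR.
\]
We extend the notation by $g_0(r)=-r^2/2$.

\begin{theorem}\label{t3}
If $(n-d)/d\to\rho\in(0,\infty)$, then $g_\rho$ has a unique maximizer $r_\rho$, which is positive, and $\sqrt d\,H\to r_\rho$ in probability.
\end{theorem}

\begin{theorem}\label{t4}
Let $n\gg d$. The following limits hold in probability.
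\begin{enumerate}
\item[(i)] If $\ln n\ll d$, then $H\sqrt{d/\ln(n/d)}\to\sqrt2$.
\item[(ii)] If $(\ln n)/d\to\rho\in(0,\infty)$, then $H\to\sqrt{1-e^{-2\rho}}$.
\item[(iii)] If $\ln n\gg d$, then $H\to1$ and $-\frac{d-1}{\ln n}\ln(1-H^2)\to2$.
\end{enumerate}
\end{theorem}

Let $W_{d-1}$ have the gamma density $y^{d-2}e^{-y}/(d-2)!$ on $(0,\infty)$, and let $d_{TV}$ denote total variation distance.

\begin{theorem}\label{t5}
If $\ln n\gg d\ln d$, then
\[
d_{TV}\left(W_{d-1},\ \frac{n\,\Gamma(\frac d2)}{2\sqrt\pi\,\Gamma(\frac{d+1}2)}(1-H^2)^{\frac{d-1}2}\right)\to0.
\]
In particular, (i) for fixed $d$ the second variable converges to $W_{d-1}$ in total variation, and (ii) for $d\to\infty$,
\[
\frac n{\sqrt{2\pi}\,d}(1-H^2)^{\frac{d-1}2}-\sqrt d\to Z\qquad\text{in total variation.}
\]
\end{theorem}

\begin{rem}\label{r:misprint}
In the arXiv version of \cite{BO}, the first term in (ii) reads $\frac n{2\sqrt\pi d}(1-H^2)^{d/2}$. That is our first term multiplied by $\sqrt{(1-H^2)/2}$, which tends to zero in probability, so the printed form cannot hold. We state the form that follows from the main assertion.
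\end{rem}

\begin{rem}
The proof shows that the weaker hypothesis $n^{2/(d-1)}\gg d$ suffices in Theorem \ref{t5}. After a rescaling, the gamma approximation even holds whenever $\ln n\gg d$, see Lemma \ref{l:super}.
\end{rem}

\section{Range containing the heights of all facets}\label{s:range}

If the expected number of facets outside a range tends to zero, then with probability tending to one there is no such facet.

\begin{theorem}\label{t6}
If $n-d\ll d$ and $r>0$ is fixed, then $F_{[-1,-r/\sqrt d]}\to0$ and $F_{[r/\sqrt d,1]}\to0$.
\end{theorem}

\begin{theorem}\label{t7}
Let $(n-d)/d\to\rho\in(0,\infty)$. The set $\{g_\rho>0\}$ is a nonempty bounded interval $(r_\ell,r_u)$, and for fixed $r$,
\[
F_{[-1,r/\sqrt d]}\to\begin{cases}0,&r<r_\ell,\\ \infty,&r>r_\ell,\end{cases}
\qquad\qquad
F_{[r/\sqrt d,1]}\to\begin{cases}\infty,&r<r_u,\\ 0,&r>r_u.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{t8}
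Let $n\gg d$ and
\[
h_1=\sqrt{1-\left(\frac{r_1d(\ln(n/d))^{3/2}}n\right)^{\frac2{d-1}}},\qquad
h_2=\sqrt{1-\left(\frac{r_2d}n\right)^{\frac{2(d+1)}{(d-1)^2}}}.
\]
If the constant $r_1$ is large enough and the constant $r_2>0$ is small enough, then $F=F_{[h_1,h_2]}+o(1)$.
\end{theorem}

\section{Expected number of facets}\label{s:num}

There is one formula for each of the five regimes.

\begin{theorem}\label{t9}
If $n-d\ll d$, then
\[
F=\binom nd\frac2{2^{n-d}}\exp\left(\frac{(n-d)^2}{\pi d}+O\left(\frac{(n-d)^3}{d^2}\right)+o(1)\right).
\]
\end{theorem}

\begin{theorem}\label{t10}
If $(n-d)/d\to\rho\in(0,\infty)$, then $F=e^{dg_\rho(r_\rho)+o(d)}$, and $g_\rho(r_\rho)>0$.
\end{theorem}

\begin{theorem}\label{t11}
If $\ln n\ll d\ll n$, then $F=[(4\pi+o(1))\ln(n/d)]^{(d-1)/2}$.
\end{theorem}

\begin{theorem}\label{t12}
If $(\ln n)/d\to\rho\in(0,\infty)$, then $F=[2\pi(e^{2\rho}-1)d(1+o(1))]^{(d-1)/2}$.
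\end{theorem}

For the last regime, put
\[
K_d=\frac{2^d\pi^{\frac d2-1}}{d(d-1)^2}\,\frac{\Gamma(\frac{d^2-2d+2}2)}{\Gamma(\frac{d^2-2d+1}2)}\left(\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}\right)^{d-1},
\qquad h_*=\sqrt{1-d^{\frac3{d-1}}n^{-\frac2{d-1}}}.
\]

\begin{theorem}\label{t13}
If $\ln n\gg d$, then $F\sim nK_dh_*^{d-1}$. If $\ln n\gg d\ln d$, or if $n^{1/d}\gg d$, then $F\sim nK_d$.
\end{theorem}

The main tool for the last three theorems and for Theorem \ref{t5} is the following pair of bounds. Let $u(h)$ be the uniform probability of the cap $\{x\in\mathbb S^{d-1}:x_1>h\}$.

\begin{theorem}\label{t14}
Let $n>d\geq2$ and $0<h<1$, and put $A=nu(h)/(d-1)$. Then
\[
\left(1-\frac1A\right)h^{d-2}\leq\frac F{nK_d}\leq h^{d-2}\,e^{A(h^{-2}-1)}.
\]
\end{theorem}

\section{Related results from the literature}\label{s:lit}

\subsection{Spherical polytopes}

For fixed $d$, the limit $F/n\to K_d$ is in \cite{BMT,KTZ}. The gamma limit of Theorem \ref{t5}(i), as convergence in distribution, follows from a result of Edelsbrunner and Nikitenko \cite{EN} on Delaunay mosaics.

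Besides the statements, we take from \cite{BO} the first moment argument for Theorem \ref{t8}, the test point that shows $\max g_\rho>0$, and the variable in which the gamma law appears. Lemma \ref{l:cap}(b) is an estimate of Mills ratio type, and \cite{BO} has a similar one. Everything we need of these is proved below.

\subsection{Gaussian polytopes}

In \cite{BLR} the Gaussian facet number is written as an expectation over a beta variable, and \eqref{e:beta} below is the spherical analogue. That expectation is estimated there by expanding the normal quantile function and proving tail bounds for the beta law. The tangent line in the proof of Theorem \ref{t14} takes the place of such estimates. The same paper completes a square when $n-d\ll d$, as we do in Lemma \ref{l:sub}. Leroux and Rademacher \cite{LR} treat the Gaussian linear regime on the exponential scale only, and Lemma \ref{l:lin} is an argument of that kind.

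\subsection{Concavity in the mass of a cap}

The mass of a cap is used as the variable of integration in the proofs that expected facet numbers increase with $n$, by Beermann and Reitzner \cite{BR} and by Bonnet, Grote, Temesvari, Th\"ale, Turchi and Wespi \cite{BGTTTW}. The latter paper observes that the function called $uM$ below is concave in $u$, and compares it with a chord through the origin. We compare it with a tangent. The form \eqref{e:tangent} of this comparison is the easy half of the formula of Rockafellar and Uryasev \cite{RU} for conditional value-at-risk. Finally, deducing convergence in total variation from a one-sided bound on densities is Scheff\'e's argument \cite{Sch}.

\section{Proofs}\label{s:proofs}

Put $k=d-1$ and $m=n-d$. For $j\geq1$, a coordinate of a uniform point of $\mathbb S^j$ has density
\[
p_j(h)=c_j(1-h^2)^{\frac j2-1}\quad\text{on }(-1,1),\qquad
c_j=\frac{\Gamma(\frac{j+1}2)}{\sqrt\pi\,\Gamma(\frac j2)}=\sqrt{\frac j{2\pi}}\,\bigl(1+O(1/j)\bigr).
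\]
Write $c=c_k$ and $c'=c_{k^2}$. Let $\xi$ have density $p_k$, so that $u(h)=\PP(\xi>h)$, and let $G=1-u$.

The only geometric result we quote is the following consequence of the spherical Blaschke--Petkantschin formula of Miles \cite{Miles}; see \cite[Section 4.1]{BGTTTW} for the computation. \emph{If the affine hull of $X_1,\dots,X_d$ is oriented by a fair coin, then its signed distance from the origin has density $p_{k^2}$.} Given the distance $h$, the other $m$ points all lie below this hyperplane with probability $G(h)^m$. Counting both orientations, we get the classical formula
\begin{equation}\label{e:start}
F_J=2\binom nd\int_Jp_{k^2}(h)\,G(h)^m\,\dint h.
\end{equation}

Let $M(h)=\EE[\xi\mid\xi>h]$ be the height of the centroid of the cap $\{x_1>h\}$. This function is increasing, and integration of $tp_k(t)$ gives
\begin{equation}\label{e:uM}
u(h)M(h)=\frac ck(1-h^2)^{k/2},\qquad -1<h<1.
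\end{equation}

\begin{lemma}\label{l:cap}
For $0<h<1$,
\[
\text{(a)}\quad u(h)\leq\tfrac12(1-h^2)^{k/2},\qquad\qquad
\text{(b)}\quad h\leq M(h)\leq h\left(1+\frac{h^{-2}-1}k\right).
\]
\end{lemma}

\begin{proof}
For (a), use $M(h)\geq M(0)=2c/k$ in \eqref{e:uM}. The first inequality in (b) is clear. For the second, integrate
\[
-\frac{\dint}{\dint t}\,\frac{c(1-t^2)^{k/2}}t=(k+t^{-2}-1)\,p_k(t)
\]
over $(h,1)$. By \eqref{e:uM} this gives $ku(h)M(h)/h\leq(k+h^{-2}-1)u(h)$.
\end{proof}

Part (a) holds in every dimension, so it also bounds the tails of $p_{k^2}$. Since $G\leq1$, we obtain
\begin{equation}\label{e:tail}
\max\bigl(F_{[-1,-h]},F_{[h,1]}\bigr)\leq\binom nd(1-h^2)^{k^2/2},\qquad0<h<1.
\end{equation}

\subsection{Slow regimes}

Here $d\to\infty$. A log-concave density $p$ has a log-concave distribution function, because the ratio $\int_0^\infty p(h-t)\,\dint t/p(h)$ is nondecreasing in $h$. Hence $\ln\Phi$ is concave, and so is $\ln G$ for $d\geq3$.

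\subsubsection{Sublinear regime: Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t9}}

Let $m\ll d$, and put
\[
\sigma=\sqrt{k^2-2},\qquad a=\frac{2cm}\sigma=\sqrt{\frac2\pi}\,\frac m{\sqrt d}\,\bigl(1+O(1/d)\bigr).
\]
Substitute $x=\sigma h=a+z$ in \eqref{e:start}, and define $R$ by
\[
\left(1-\frac{x^2}{\sigma^2}\right)^{\sigma^2/2}\bigl(2G(x/\sigma)\bigr)^m=e^{-x^2/2+ax}R(z)=e^{a^2/2}e^{-z^2/2}R(z),
\]
with $R(z)=0$ when $|x|\geq\sigma$. Put $\theta=\EE R(Z)$. Since $\sqrt{2\pi}\,c'\sim\sigma$, the substitution shows that
\begin{equation}\label{e:gauss}
F\sim\binom nd2^{1-m}e^{a^2/2}\,\theta,\qquad\text{and}\qquad\sigma H-a\ \text{ has density }\ \phi R/\theta.
\end{equation}

\begin{lemma}\label{l:sub}
We have $R\leq1$ everywhere, and $\ln\theta=O(m^3/d^2)+o(1)$.
\end{lemma}

\begin{proof}
The concave function $\ln(2G)$ lies below its tangent at $0$, that is, $\ln(2G(h))\leq2ch$. Together with $\ln(1-t)\leq-t$, this gives $R\leq1$ and $\theta\leq1$.

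Now let $|z|\leq(d/m)^{1/4}$. Then $x=o(\sqrt d)$ and $h=o(d^{-1/2})$. In this range $2G(h)=1+2ch(1+O(dh^2))$, and therefore $\ln(2G(h))=2ch+O(dh^2)$. Uniformly in these $z$,
\[
\ln R(z)=O\left(\frac{x^4}{d^2}+\frac{mx^2}d\right)=O\left(\frac{m(a^2+z^2)}d\right)=O\left(\frac{m^3}{d^2}\right)+o(1).
\]
As $\PP(|Z|\leq(d/m)^{1/4})\to1$, the lower bound on $\theta$ follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t9}]
Theorem \ref{t9} follows from \eqref{e:gauss} and the lemma, since $a^2/2=m^2/(\pi d)+o(1)$. They also show that
\[
\PP(\sigma H-a\in E)\leq\PP(Z\in E)/\theta\qquad\text{for every Borel set }E.
\]
In Theorem \ref{t1} we have $\theta\to1$. Applying the inequality to $E$ and to its complement gives $\sigma H-a\to Z$ in total variation. It remains to note that $\sigma\sim d$ and $a\to\rho\sqrt{2/\pi}$.

In Theorem \ref{t2} we have $a\to\infty$ and $\ln\theta=o(a^2)$. So for fixed $\ee>0$,
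\[
\PP(|\sigma H-a|>\ee a)\leq2e^{-\ee^2a^2/2}/\theta\to0,
\]
and $a/\sigma\sim\sqrt{2/\pi}\,m\,d^{-3/2}$.
\end{proof}

\subsubsection{Linear regime: Proofs of Theorems \ref{t3}, \ref{t6}, \ref{t7} and \ref{t10}}

The next lemma allows $\rho=0$, so it also covers the range in the sublinear regime.

\begin{lemma}\label{l:lin}
Let $m/d\to\rho\in[0,\infty)$. For every fixed interval $J\subset\RR$ with nonempty interior,
\[
\frac1d\ln F_{J/\sqrt d}\to\sup_Jg_\rho.
\]
\end{lemma}

\begin{proof}
In the variable $r=\sqrt d\,h$, the integrand of \eqref{e:start} is
\[
\frac{2c'}{\sqrt d}\binom nd\left(1-\frac{r^2}d\right)^{\frac{k^2}2-1}G(r/\sqrt d)^m.
\]
Uniformly on $[-T,T]$ we have $p_k(r/\sqrt d)/\sqrt d\to\phi(r)$, and hence $G(r/\sqrt d)\to\Phi(r)$. By Stirling's formula, the integrand is thus $e^{dg_\rho(r)+o(d)}$ uniformly on $[-T,T]$. Since $g_\rho$ is continuous, the claim holds for bounded $J$. By \eqref{e:tail}, the region $|r|>T$ contributes at most $2^{n+1}e^{-k^2T^2/(2d)}$. This is negligible when $T$ is large enough.
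\end{proof}

\begin{proof}[Proof of Theorems \ref{t3}, \ref{t6}, \ref{t7} and \ref{t10}]
Theorem \ref{t6} is the case $\rho=0$ of the lemma, because $g_0\leq-r^2/2$ outside $(-r,r)$.

Let $\rho>0$. The function $g_\rho$ is strictly concave, tends to $-\infty$ at $\pm\infty$, and has $g_\rho'(0)>0$. It therefore has a unique maximizer $r_\rho>0$. We check that the maximum is positive. If $\rho\leq1$, then
\[
g_\rho(0)=\ln(1+\rho)+\rho\ln\frac{1+\rho}{2\rho}>0.
\]
If $\rho>1$, choose $r>0$ with $\Phi(r)=\rho/(1+\rho)$. The bound $1-\Phi(r)\leq\frac12e^{-r^2/2}$ gives
\[
g_\rho(r)=-\ln(1-\Phi(r))-r^2/2\geq\ln2.
\]
By concavity, $g_\rho$ is positive on a bounded interval $(r_\ell,r_u)$ and negative outside its closure. The lemma now gives Theorem \ref{t10} with $J=\RR$, and Theorem \ref{t7} with $J$ a half-line. It also shows that $F_{J/\sqrt d}/F\to0$ for every closed half-line $J$ not containing $r_\rho$, which is Theorem \ref{t3}.
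\end{proof}

\subsection{Fast regimes}

\subsubsection{Proof of Theorem \ref{t14}}

We take the mass $u=u(h)$ as the variable in \eqref{e:start}, and regard $M$ as a function of it. By \eqref{e:uM},
\[
p_{k^2}(h)\,\dint h=\frac{c'}c(1-h^2)^{\frac{k(k-1)}2}\,|\dint u|=\frac{c'}c\left(\frac{kuM}c\right)^{k-1}|\dint u|.
\]
With $B$ the beta function, we have
\[
\binom ndB(k,m+1)=\frac n{dk}\qquad\text{and}\qquad K_d=\frac{2c'}{dk^2}\left(\frac kc\right)^k.
\]
Hence
\begin{equation}\label{e:beta}
F_J=\frac{nK_d}{B(k,m+1)}\int_{u(J)}(uM)^{k-1}(1-u)^m\,\dint u.
\end{equation}
In other words, $F/(nK_d)$ is the mean of $M^{d-2}$ for a cap whose mass $U$ has the law $\mathrm{Beta}(k,m+1)$. Note that $\EE U=k/n$. (For $d=3$ we have $M=1-u$ and $K_3=2$, and we recover Euler's count $F=2n-4$.)

Fix $h\in(0,1)$. On the event $U\leq u(h)$ we have $M\geq h$. By Markov's inequality this event has probability at least $1-1/A$, which proves the lower bound.

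For the upper bound, consider a cap of any height $t$, with mass $v=u(t)$. Since $\xi\leq h+(\xi-h)_+$,
\begin{equation}\label{e:tangent}
vM(t)=\EE[\xi;\,\xi>t]\leq hv+\EE(\xi-h)_+=h(v+b),\qquad b:=u(h)\left(\frac{M(h)}h-1\right).
\end{equation}
The right side is the tangent to the left side at $v=u(h)$. Insert it in \eqref{e:beta} and extend the integration down to $-b$:
\[
\frac F{nK_d}\leq\frac{h^{k-1}}{B(k,m+1)}\int_{-b}^1(v+b)^{k-1}(1-v)^m\,\dint v=h^{k-1}(1+b)^{n-1}\leq h^{k-1}e^{nb}.
\]
Finally, $nb\leq A(h^{-2}-1)$ by Lemma \ref{l:cap}(b). \qed

\subsubsection{Proofs of Theorems \ref{t4} and \ref{t8}}

From now on $L=\ln(n/d)\to\infty$. We parametrize positive heights by $\eta(t)=\sqrt{1-e^{-2t/k}}$, so that $(1-\eta(t)^2)^{k/2}=e^{-t}$. The inequality $e^x\geq1+x$ gives
\begin{equation}\label{e:eta}
\eta(t)^2\leq\frac{2t}k\qquad\text{and}\qquad\eta(t)^{-2}-1\leq\frac k{2t}.
\end{equation}
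For $t\geq1$, Lemma \ref{l:cap}(b) therefore yields $M(\eta(t))\leq\frac32\sqrt{2t/k}$. By \eqref{e:uM}, there is an absolute constant $\kappa>0$ such that $u(\eta(t))\geq\kappa t^{-1/2}e^{-t}$ for $t\geq1$.

Now $h_1=\eta(t_1)$ with $t_1=L-\ln(r_1L^{3/2})\sim L$. For large $n$ we have $1\leq t_1\leq L$, and so
\begin{equation}\label{e:u1}
nu(h_1)\geq\kappa r_1dL.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t8}]
Take $r_1>1/\kappa$ and $r_2\leq1/e$. We use $\binom nd\leq(en/d)^d=e^{d(L+1)}$ and $m\sim n$. By \eqref{e:start} and \eqref{e:u1},
\[
F_{[-1,h_1]}\leq2\binom nde^{-mu(h_1)}\leq2e^{dL(1-\kappa r_1+o(1))}\to0.
\]
By \eqref{e:tail},
\[
F_{[h_2,1]}\leq\left(\frac{en}d\right)^d\left(\frac{r_2d}n\right)^{d+1}\leq\frac dn\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Almost surely all $n$ points are vertices and each facet has $d$ vertices, so $F\geq n/d$. Hence $\PP(H\leq\eta(t_1))\leq F_{[-1,h_1]}\to0$. For fixed $\ee>0$, \eqref{e:tail} gives
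\[
\PP\bigl(H\geq\eta((1+\ee)L)\bigr)\leq\frac dn\left(\frac{en}d\right)^de^{-k(1+\ee)L}=e^{1+k(1-\ee L)}\to0.
\]
So $H>0$ with probability tending to one, and
\[
-\frac k{2L}\ln(1-H^2)\to1\qquad\text{in probability.}
\]
The three assertions are the cases $L/k\to0$, $L/k\to\rho$ and $L/k\to\infty$ of this limit. In the last case $L\sim\ln n$.
\end{proof}

\subsubsection{Proofs of Theorems \ref{t11} and \ref{t12}}

In both theorems $d\to\infty$. We apply Theorem \ref{t14} at $h_1$ and at $\bar h=\eta(L)$. At $h_1$ we have $A\to\infty$ by \eqref{e:u1}. At $\bar h$ we have $A\leq d/(2k)\leq1$ by Lemma \ref{l:cap}(a). With \eqref{e:eta} this gives
\[
(1-o(1))\,h_1^{k-1}\leq\frac F{nK_d}\leq\bar h^{k-1}e^{k/(2L)}.
\]
The function $\eta^2$ is concave, increasing and zero at $0$, so $t_1/L\leq h_1^2/\bar h^2\leq1$. Thus $h_1\sim\bar h$ and $F=nK_d\bar h^{k-1}e^{o(k)}$.

Moreover $\bar h=e^{o(k)}$ by \eqref{e:eta}, $n=e^{L+o(k)}$, and $K_d=(2\pi d)^{k/2}e^{o(k)}$ because $(k/c)^2\sim2\pi d$. Altogether,
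\[
F=\left[(2\pi+o(1))\,d\,\bigl(e^{2L/k}-1\bigr)\right]^{k/2}.
\]
This is Theorem \ref{t11} when $L/k\to0$, and Theorem \ref{t12} when $L/k\to\rho$. \qed

\subsubsection{Proofs of Theorems \ref{t5} and \ref{t13}}

The facet number and the gamma law come out of the same estimate.

\begin{lemma}\label{l:super}
Let $\ln n\gg d$, and let $s=h_*+o(1/d)$. Then $F\sim nK_ds^k$, and the variable $Y=\frac{nc}{ks}(1-H^2)^{k/2}$ satisfies $d_{TV}(Y,W_k)\to0$.
\end{lemma}

\begin{proof}
Put $\delta=1-h_*^2=(d^{3/2}/n)^{2/k}$ and $\lambda=nK_ds^k/F$. Note that $\delta\leq8n^{-2/k}\to0$ and $d^2/n\to0$. At $h=h_*$, formula \eqref{e:uM} gives $A=cd^{3/2}/(k^2M(h_*))=O(1)$. Theorem \ref{t14} then shows that $F\leq nK_dh_*^{k-1}e^{O(\delta)}\sim nK_ds^k$. Hence
\begin{equation}\label{e:liminf}
\liminf\lambda\geq1.
\end{equation}

For $h\in(0,1)$, put $y=\frac{nc}{ks}(1-h^2)^{k/2}=nuM/s$. Then $\dint y=(nh/s)\,\dint u$. By \eqref{e:beta}, the part of the law of $Y$ that comes from $H>0$ has density
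\[
w(y)=\lambda\,\frac{(n-1)\cdots(n-k)}{n^k}\,\frac{y^{k-1}}{(k-1)!}\,\frac{(1-u)^m}h.
\]
Fix $\beta>4$ and let $y\in I=[k/\beta,\beta k]$. The following estimates are uniform on $I$. The quantity $(1-h^2)^{k/2}=ksy/(nc)$ is within a constant factor of $d^{3/2}/n$, so $1-h^2=\delta(1+O(1/k))$ and $h=h_*+O(\delta/k)$. By Lemma \ref{l:cap}(b), $M=h+O(\delta/k)=s+o(1/k)$. Consequently
\[
nu=sy/M=y+o(1),\qquad(1-u)^m\geq(1-u)^n=e^{-y+o(1)},
\]
where the last step uses $nu^2=O(d^2/n)$. Also $h\leq1$ and $(n-1)\cdots(n-k)/n^k\geq1-d^2/n$. Therefore
\begin{equation}\label{e:lower}
w(y)\geq(1-o(1))\,\lambda\,\frac{y^{k-1}e^{-y}}{(k-1)!},\qquad y\in I.
\end{equation}

The gamma law puts little mass outside $I$. Indeed, $\PP(W_k>\beta k)\leq1/\beta$ by Markov's inequality, and $\PP(W_k<k/\beta)\leq(k/\beta)^k/k!\leq e/\beta$. Integrating \eqref{e:lower} thus gives $\limsup\lambda\leq(1-4/\beta)^{-1}$. From \eqref{e:liminf} and \eqref{e:lower} we also get
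\[
d_{TV}(Y,W_k)=\sup_E\bigl(\PP(W_k\in E)-\PP(Y\in E)\bigr)\leq4/\beta+o(1).
\]
Letting $\beta\to\infty$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t5} and \ref{t13}]
The choice $s=h_*$ gives the first assertion of Theorem \ref{t13}. Each of the conditions $\ln n\gg d\ln d$ and $n^{1/d}\gg d$ implies $n^{2/k}\gg d$. In that case $\ln n\gg d$ and $1-h_*\leq\delta=o(1/d)$, so we may take $s=1$. This gives $F\sim nK_d$. Since
\[
\frac ck=\frac{\Gamma(\frac d2)}{2\sqrt\pi\,\Gamma(\frac{d+1}2)},
\]
it also gives the main assertion of Theorem \ref{t5}, and with it part (i).

For (ii), let $d\to\infty$. By Stirling's formula the density of $(W_k-k)/\sqrt k$ converges pointwise to $\phi$. By Scheff\'e's lemma the convergence holds in total variation, and so $(Y-k)/\sqrt k\to Z$ in total variation too. Since $c/k=(2\pi d)^{-1/2}(1+O(1/d))$, the variable in (ii) equals
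\[
\bigl(1+O(1/d)\bigr)\frac{Y-k}{\sqrt k}+O(d^{-1/2}),
\]
where both error terms are deterministic. Affine maps tending to the identity preserve convergence to $Z$ in total variation, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} M. Beermann and M. Reitzner. Monotonicity of functionals of random polytopes. arXiv:1706.08342, 2017.

\bibitem{BGTTTW} G. Bonnet, J. Grote, D. Temesvari, C. Th\"ale, N. Turchi and F. Wespi. Monotonicity of facet numbers of random convex hulls. \emph{J. Math. Anal. Appl.} 455 (2017), 1351--1364. arXiv:1703.02321.

\bibitem{BO} G. Bonnet and E. O'Reilly. Facets of spherical random polytopes. \emph{Math. Nachr.} 295 (2022), 1901--1933. arXiv:1908.04033.

\bibitem{BLR} K. J. B\"or\"oczky, G. Lugosi and M. Reitzner. Facets of high-dimensional Gaussian polytopes. \emph{J. Geom. Anal.} 34 (2024), article 69. arXiv:1808.01431.

\bibitem{BP} S. Brazitikos and M. Pafis. Many facets in random polytopes from product and log-concave measures. arXiv:2608.26692, 2026.

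\bibitem{BMT} C. Buchta, J. M\"uller and R. F. Tichy. Stochastical approximation of convex bodies. \emph{Math. Ann.} 271 (1985), 225--235.

\bibitem{EN} H. Edelsbrunner and A. Nikitenko. Random inscribed polytopes have similar radius functions as Poisson--Delaunay mosaics. \emph{Ann. Appl. Probab.} 28 (2018), 3215--3238.

\bibitem{GHK} Y. Gorodzha, S. Hoehner and G. Kur. Approximating the Euclidean ball by polytopes: surprising rates in high dimensions. arXiv:2610.34651, 2026.

\bibitem{KTZ} Z. Kabluchko, C. Th\"ale and D. Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. \emph{Adv. Math.} 374 (2020), 107333.

\bibitem{LR} B. Leroux and L. Rademacher. Estranged facets and $k$-facets of Gaussian random point sets. \emph{J. Appl. Probab.} (2025). arXiv:2307.00687.

\bibitem{Miles} R. E. Miles. Isotropic random simplices. \emph{Adv. Appl. Probab.} 3 (1971), 353--382.

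\bibitem{RU} R. T. Rockafellar and S. Uryasev. Optimization of conditional value-at-risk. \emph{J. Risk} 2 (2000), 21--41.

\bibitem{Sch} H. Scheff\'e. A useful convergence theorem for probability distributions. \emph{Ann. Math. Statist.} 18 (1947), 434--438.

\end{thebibliography}

\end{document}
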